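\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\medskip\noindent Step #1.\ }

\title{THE RATIONALITY PROBLEM FOR FINITE ORTHOGONAL GROUPS OF DEGREE AT MOST FIVE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic zero and $G$ a finite subgroup of $GL_n(k)$ preserving a non-degenerate quadratic form; such a form always exists when $k$ is formally real. Theorem. For $n\le5$, the field $k(x_1,\ldots,x_n)^G$ is rational over $k$ if and only if $G$ has no cyclic quotient of order $2^r$ with $k(\zeta_{2^r})/k$ non-cyclic. The case $k=\Q$, $n=4$ is the theorem of Kitayama, Yamasaki, Kang and Zhou. It follows that exactly six of the 955 conjugacy classes of finite subgroups of $GL_5(\Q)$ have a non-rational fixed field, and that all finite subgroups of $GL_5(\R)$ have rational fixed fields. The bound on $n$ is optimal: for $n=6$ the criterion fails over every field of characteristic zero.
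\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero and $G$ a finite subgroup of $GL_n(k)$, acting linearly on $k(x_1,\ldots,x_n)$. The question studied here is whether the fixed field $k(x_1,\ldots,x_n)^G$ is rational, that is, purely transcendental, over $k$. We call $G$ \emph{orthogonal} if it preserves a non-degenerate quadratic form on $k^n$. Over a formally real field, such as $\Q$ or $\R$, every finite linear group is orthogonal, as one sees by averaging $\sum x_i^2$.

Two earlier results are closest to ours.

\begin{theorem}[Kitayama and Yamasaki \cite{KY}, Kang and Zhou \cite{KZ}]\label{t1.1}
A finite subgroup of $GL_4(\Q)$ has a rational fixed field over $\Q$, unless it lies in one of two conjugacy classes. The groups in these classes are isomorphic to $C_8$ and $C_3\rtimes C_8$, and their fixed fields are not rational.
\end{theorem}

\begin{theorem}[Kang, Wang and Zhou \cite{KWZ}; Scavia, Tschinkel and Zhang \cite{STZ}]\label{t1.2}
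Let $G\subset S_6$ permute $x_1,\ldots,x_6$. Then $k(x_1,\ldots,x_6)^G$ is rational over $k$, except possibly when $G$ is $PSL_2(\mathbb F_5)$ or $PGL_2(\mathbb F_5)$. For these two groups it is stably rational over $k$, and rational if $k=\C$.
\end{theorem}

The case $G=A_6$ of Theorem \ref{t1.2} comes from the solution of Noether's problem for all alternating groups in \cite{STZ}. The assertion over $\C$ rests on work of Shepherd-Barron \cite{SB}. The $2$-subgroups of $GL_5(\Q)$ were treated by Kitayama \cite{Ki}. For subgroups of $GL_4(\C)$ see Prokhorov's survey \cite{Pr}.

Call $G$ \emph{exceptional} over $k$ if it has a cyclic quotient of order $2^r$ such that $k(\zeta_{2^r})/k$ is not a cyclic extension. Our main result extends Theorem \ref{t1.1} both in the degree and in the ground field.

\begin{theorem}\label{t1.3}
Let $k$ be a field of characteristic zero, $n\le5$, and $G\subset GL_n(k)$ a finite orthogonal group. If $G$ is not exceptional over $k$, then $k(x_1,\ldots,x_n)^G$ is rational over $k$. If $G$ is exceptional, this field is not even retract rational over $k$.
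\end{theorem}

There are 955 conjugacy classes of finite subgroups of $GL_5(\Q)$ \cite{PS}. For them the answer reads as follows.

\begin{theorem}\label{t1.4}
For a finite subgroup $G$ of $GL_5(\Q)$, the field $\Q(x_1,\ldots,x_5)^G$ is rational over $\Q$ if and only if $C_8$ is not a quotient of $G$. Exactly six conjugacy classes have such a quotient. They are given by the subgroups of $G_1\times\{\pm1\}\subset GL_4(\Q)\times GL_1(\Q)$ which project onto $G_1$, where $G_1$ is one of the two exceptions in Theorem \ref{t1.1}.
\end{theorem}

The bound $n\le 5$ cannot be raised, whatever the ground field.

\begin{theorem}\label{t1.5}
There is a subgroup $G\subset GL_6(\Q)$ of order $64$ with $G/[G,G]\simeq C_2^3$ such that $k(x_1,\ldots,x_6)^G$ is not retract rational over any field $k$ of characteristic zero.
\end{theorem}

No group is exceptional over $\R$, so these theorems give a sharp statement for real groups.

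\begin{theorem}\label{t1.6}
The field $\R(x_1,\ldots,x_n)^G$ is rational over $\R$ for all finite subgroups $G$ of $GL_n(\R)$ if and only if $n\le5$.
\end{theorem}

The main new ingredient is Theorem \ref{t3.1}: the invariant field of the five-dimensional irreducible representation of $A_5$ is generated over $\Q$ by five functions which are homogeneous of degree one. We find them as the leading coefficients of covariants in a basis of covariants of lowest degree. The guiding idea is that of an attracting cell, in the sense of Bia\l ynicki-Birula, in the Hilbert scheme of $A_5$-orbits, but the proof is linear algebra and can be checked by hand. Theorem \ref{t3.1} removes the two exceptions in Theorem \ref{t1.2} in characteristic zero. It also handles the product of the octahedral and icosahedral groups in degree four, for which \cite{Pr} obtains stable rationality over $\C$. For several other primitive groups of degree four we descend to $k$ the constructions of Kolpakov-Miroshnichenko and Prokhorov described in \cite[Sections 2 and 3]{Pr}. The infinite families are reduced to $2$-groups or to Theorem \ref{t1.1}.

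We make no claim about non-orthogonal groups, and we do not classify the subgroups of $GL_6(\Q)$.

Section 2 collects the results we quote. Section 3 deals with $A_5$ and $S_5$, and Section 4 with degree four. Theorems \ref{t1.3} and \ref{t1.4} are proved in Section 5, and Theorem \ref{t1.5} in Section 6. Since \cite{STZ} is a recent preprint, the appendix contains a short proof of the statement about $A_6$ that we need.

\medskip
Notation and terminology. We write $X\sim Y$ if two varieties are birational over $k$, and $V/G$ for the quotient of a representation $V$. Irreducibility is meant over $k$. The cyclic group of order $n$ is $C_n$, and $\zeta_n$ is a primitive $n$-th root of unity. The groups $A_4$, $S_4$, $A_5$ are called polyhedral. The Klein group $C_2\times C_2$ counts as dihedral. Recall that rational fields are retract rational.

\section{Preliminaries}

\begin{theorem}[{\cite[Theorem 3.1]{AHK}, \cite[Theorem 1]{HK}}]\label{t2.1}
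Let a finite group $G$ act on a variety $X$, and let $E$ be a $G$-linearized vector bundle of rank $r$ on $X$. If $r=1$, or if $G$ acts faithfully on $X$, then $E/G\sim X/G\times\A^r$ and $\PP(E)/G\sim X/G\times\PP^{r-1}$.
\end{theorem}

In particular $V/G\sim\PP(V)/G\times\A^1$, so the birational type of $V/G$ depends only on the image of $G$ in $PGL(V)$. Likewise
\begin{equation}\label{2-1}
(V_1\oplus V_2)/G\sim(\PP(V_1)\times\PP(V_2))/G\times\A^2 .
\end{equation}

\begin{theorem}[Trepalin \cite{Tr}]\label{t2.2}
Let $X$ be a del Pezzo surface of degree at least $5$ over $k$ with $X(k)\ne\emptyset$, and $G$ a finite subgroup of $\mathrm{Aut}_k(X)$. Then $X/G$ is rational over $k$.
\end{theorem}

\begin{theorem}[Saltman {\cite[Theorem 3.1]{Sa1}, \cite[Theorems 3.12 and 4.12]{Sa2}}]\label{t2.3}
Let $G=N\rtimes C_{2^r}$, and suppose that $k(\zeta_{2^r})/k$ is not cyclic. Then $k(V)^G$ is not retract rational over $k$ for any faithful representation $V$.
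\end{theorem}

\begin{theorem}[{\cite[Sections 9.4 and 10.3]{Do}, \cite[Section 3]{Pr}}]\label{t2.4}
Let $N\subset SO(q)$, where $q$ is a non-degenerate quaternary form over $\bar k$, be the preimage of the product of two Klein groups in $PGL_2\times PGL_2$. The space $I$ of $N$-invariant quartics has dimension $5$, and embeds $\PP^3/N$ in $\PP(I^*)$ as the Igusa quartic. The Gauss map of this quartic is birational onto the Segre cubic in $\PP(I)$, and $[q^2]$ is a node of the cubic.
\end{theorem}

\begin{theorem}[Mukai and Umemura \cite{MU}, Takeuchi \cite{Ta}; see {\cite[Section 2]{Pr}}]\label{t2.5}
Let $p$ be the $A_5$-fixed point in the projective space of binary forms of degree $12$ over $\bar k$. The closure $X$ of the orbit $PGL_2\cdot p\simeq PGL_2/A_5$ is a smooth Fano threefold. The anticanonical sections vanishing to order at least $3$ at $p$ form a space of dimension $4$, and define a birational map $X\dashrightarrow\PP^3$.
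\end{theorem}

\begin{theorem}[Mecchia and Zimmermann \cite{MZ}]\label{t2.6}
A finite irreducible subgroup of $SO_5(\R)$ is conjugate to a group of signed permutation matrices, or is isomorphic to $A_5$, $S_5$, $A_6$ or $S_6$.
\end{theorem}

\begin{lemma}\label{l2.7}
For a finite group $G\subset GL(V)$, the quotient $V/G$ is rational in each of the following cases.

{\rm(1)} $\dim V\le3$, or $\dim V=4$ and $V$ is reducible.

{\rm(2)} $\dim V=4$, and $G$ is conjugate over $\bar k$ to a subgroup of $GL_4(\Q)$ not isomorphic to $C_8$ or $C_3\rtimes C_8$.
\end{lemma}

\begin{proof}
Part (1) follows from Theorem \ref{t2.1}, Formula \eqref{2-1}, L\"uroth's theorem and Theorem \ref{t2.2}. Representations over $k$ with the same character are isomorphic, so (2) follows from Theorem \ref{t1.1}.
\end{proof}

\section{The rationality of the groups $A_5$ and $S_5$ of degree five}

In this section $U=\{\eta\in\Q^5:\sum\eta_i=0\}$, and $V$ is the space of symmetric $5\times5$ matrices $x=(a_{ij})$ with zero diagonal and zero row sums. The group $S_5$ acts on both by permuting indices. The representation $V$ is the five-dimensional irreducible representation of $A_5$. The five-dimensional irreducible representations of $S_5$ are $V$ and its twist by the sign.

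\begin{theorem}\label{t3.1}
We have $\Q(V)^{A_5}=\Q(l_1,\ldots,l_5)$, where the $l_i$ are homogeneous of degree one and span an $S_5$-stable space. Hence $\PP(V)/A_5$ and $\PP(V)/S_5$ are rational over $\Q$.
\end{theorem}

The second assertion follows from the first, because $S_5/A_5$ acts on the $l_i$ by a linear involution. To prove the first we extend scalars to $\C$, and descend at the end. Put $P=\C[V]$ and $K=\C(V)^{A_5}$.

\step1 Regard $x\in V$ as a self-adjoint operator on $U$. For $\eta\in\C^5$ let $\hat\eta$ be the operator $\mathrm{diag}(\eta)$ on $U$, followed by the orthogonal projection to $U$. The traceless self-adjoint operators on $U$ form the direct sum $\hat U\oplus V$. The skew operators form $\Lambda=\bigwedge^2U=W\oplus W'$. Here $W$ and $W'$ are the eigenspaces of the Hodge star $*$, and they are the two three-dimensional irreducible representations of $A_5$. Odd permutations anticommute with $*$. Evaluating the commutator on the vectors $e_i-e_l$ and $e_j-e_l$, we see that $[x,\hat\eta]=0$ if and only if
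\begin{equation}\label{3-1}
a_{ij}(\eta_i-\eta_j)+a_{jl}(\eta_j-\eta_l)+a_{li}(\eta_l-\eta_i)=0\quad\text{for all }i,j,l .
\end{equation}

A \emph{covariant} with values in $Z$ is an $A_5$-equivariant polynomial map $V\to Z$. It is \emph{even} or \emph{odd} if odd permutations commute or anticommute with it. The character table gives the following numbers of linearly independent covariants of degree $d$.
\[
\begin{array}{c|ccccc}
d&1&2&3&4&5\\ \hline
\C&0&1&2&2&4\\
U&0&1&3&4&8\\
V&1&2&3&8&12\\
W\text{ or }W'&0&0&1&2&5
\end{array}
\]
The invariants of degrees $2$ and $3$ are spanned by $f_2=\sum_{i<j}a_{ij}^2$, by $f^+=\sum_{i<j}a_{ij}^3$, and by an odd cubic $f^-$.

Let $Z_d$ be the space of covariants of degree $d$ with values in $Z$, modulo the span of the multiples of covariants by invariants of positive degree. Then
\[
\dim U_3=\dim U_4=3,\quad \dim V_3=2,\quad \dim V_4\ge4,\quad \dim W_4=2,\quad \dim W_5=4.
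\]
By the character table of $S_5$, the space $V_3$ has a basis consisting of an even covariant $\xi^+$ and an odd covariant $\xi^-$.

\step2 For an even permutation $(j,l,m,n,i)$ of $(1,2,3,4,5)$ put $\delta_1=a_{jl}+a_{mn}$, $\delta_2=a_{jm}+a_{ln}$ and $\delta_3=a_{jn}+a_{lm}$. Define
\[
\eta^{(1)}_i=\sum_ha_{ih}^2,\quad \eta^{(2)}_i=\sum_ha_{ih}^3,\quad \eta^{(3)}_i=\delta_1\delta_2\delta_3,\quad
\eta^-_i=(\delta_1-\delta_2)(\delta_2-\delta_3)(\delta_3-\delta_1).
\]
Modulo $(1,1,1,1,1)$ these are covariants with values in $U$. The first three are even and the last is odd. We evaluate them at two points. At
\[
x_1=\begin{pmatrix}0&0&1&2&-3\\0&0&1&2&-3\\1&1&0&-6&4\\2&2&-6&0&2\\-3&-3&4&2&0\end{pmatrix}
\]
we have
\begin{align*}
\eta^{(1)}&=(14,14,54,48,38),&\eta^{(2)}&=(-18,-18,-150,-192,18),\\
\eta^{(3)}&=(-162,-162,2,16,-54),&\eta^-&=\pm540\,(1,-1,0,0,0).
\end{align*}
We shall use the following four facts.

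(a) These four vectors and $(1,1,1,1,1)$ are linearly independent.

(b) The map $\eta\mapsto[x_1,\hat\eta]$ is injective on $U$. Indeed, normalize $\eta_1=0$. For the triples $123$, $145$, $135$, $134$, Formula \eqref{3-1} gives in turn $\eta_2=0$, $\eta_5=0$, $\eta_3=0$, $\eta_4=0$.

(c) The point $x_1$ is fixed by the transposition $(1,2)$. Its characteristic polynomial on $U$ is $T(T^3-84T+240)$, which has distinct roots.

(d) Let $x_0=vw^t+wv^t$, where $v=(1,-1,0,0,0)^t$ and $w=(0,0,1,1,-2)^t$. Then $x_0^3=12x_0$ and $\eta^-(x_0)=\pm54\,(0,0,1,-1,0)$. The triple $135$ in \eqref{3-1} shows that $[x_0,\hat\eta^-(x_0)]\ne0$.

\step3 Let $\alpha(\xi)$ and $\beta(\eta)$ be the $W$-components of $[x,\xi]$ and $[x,\hat\eta]$, for $\xi\in V$ and $\eta\in U$. Everything said below about $W$ holds also for $W'$, since odd permutations exchange them.

We have $\alpha\ne0$ by (c), and $W$ occurs once in $V\otimes V$. So if we identify $V$ with the traceless symmetric $3\times3$ matrices $\mathrm{Sym}_0^2W$, then $\alpha$ is a non-zero multiple of the commutator of $3\times3$ matrices. Thus $\alpha$ has generic rank $3$, and its generic kernel is spanned by $x$ and by the traceless part $x^{[2]}$ of the square of $x$ in this model. These two are independent outside codimension two. Hence every covariant killed by $\alpha$ is a combination of $x$ and $x^{[2]}$ with polynomial invariants as coefficients.

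It follows that $\alpha:V_2\to W_3$ is onto and $\alpha:V_3\to W_4$ is injective. The map $\alpha:V_4\to W_5$ is also injective. For if $\alpha(\xi)=f_2u$, we write $u=\alpha(\xi')$ and apply the preceding remark to $\xi-f_2\xi'$. By counting dimensions we obtain
\begin{equation}\label{3-2}
\Lambda_{d+1}=[x,V_d]\oplus *[x,V_d],\qquad \dim[x,V_d]=\dim V_d\qquad(d=3,4).
\end{equation}

By (b), the generic rank of $\beta$ is at least $2$. Suppose it is $2$. The normal line to the image is then spanned by a vector of $2\times2$ minors. Dividing by their greatest common divisor gives a non-zero map $V\to W$ of degree at most $2$. It is equivariant because $A_5$ is perfect, and this contradicts the table. So $\beta$ has generic rank $3$.

The $3\times3$ minors of $\beta$ form a cubic covariant $\kappa$ with values in $U$. Its coordinates have no common factor, as there are no invariants of degree $1$ and no covariants into $U$ of degree at most $1$. So the covariants killed by $\beta$ are the polynomial multiples of $\kappa$. As above, $\beta:U_2\to W_3$ is bijective and $\beta:U_4\to W_5$ is injective. In particular
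\begin{equation}\label{3-3}
\dim[x,\hat U_4]=3 .
\end{equation}

By (a), the covariants into $U$ of degree at most $3$ span $U$ at a general point. Applying $\beta$, we see that the covariants into $W$ of degree at most $4$ span $W$. These are images under $\alpha$, so the covariants into $V$ of degree at most $3$ span $V$. Thus the $K$-spaces of rational covariants into $U$, $V$ and $\Lambda$ have bases of degrees
\[
(2,3,3,3),\qquad(1,2,2,3,3),\qquad(3,3,4,4,4,4)
\]
respectively. We choose these bases defined over $\Q$.

\step4 Let $(Z,d)$ be one of $(U,4)$, $(V,4)$, $(\Lambda,5)$. Expand a covariant $\zeta$ of degree $d$ in the chosen basis, and keep only the terms involving basis elements of degree $d-1$. This defines a linear map
\[
\Phi:Z_d\longrightarrow K\otimes Z_{d-1},
\]
which is independent of the choice of basis. Its coefficients are homogeneous of degree one. Let $\cL\subset K$ be the $\C$-span of all these coefficients. It is stable under $S_5$ and is spanned by elements of $\Q(V)$. We claim that
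\begin{equation}\label{3-4}
\dim\cL\le5 .
\end{equation}

A linear form $\lambda$ on $\cL$ gives maps $\Phi_\lambda:Z_d\to Z_{d-1}$. They commute with $[x,\,\cdot\,]$ and with $*$, and they determine $\lambda$.

By \eqref{3-2}, the even part of $\Lambda_4$ has the basis $[x,\xi^+]$, $*[x,\xi^-]$, and the odd part has the basis $[x,\xi^-]$, $*[x,\xi^+]$. By (b), the map $U_3\to\Lambda_4$ is injective. Its image therefore consists of the whole even part and the line spanned by
\[
[x,\hat\eta^-]=c_1[x,\xi^-]+c_2*[x,\xi^+].
\]

We show that $c_1c_2\ne0$. If $c_2=0$, the odd covariant $\hat\eta^--c_1\xi^-$ commutes with $x$. By (c), its value at $x_1$ is a polynomial in $x_1$, hence is fixed by $(1,2)$, hence is zero. This contradicts $\eta^-(x_1)\ne0$.

Next, the $V$-component of $x^3$ is not a multiple of $f_2x$. Otherwise some monic cubic polynomial in $x_1$ would lie in $\hat U$, and would vanish by (b), contrary to (c). So we may take this component as $\xi^+$. Then $[x,\xi^+]$ vanishes at $x_0$, and $c_1\ne0$ by (d).

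Let $\theta$ be a linear form on $\Lambda_4$ with kernel $[x,\hat U_3]$. Since $c_1c_2\ne0$, the map $\xi\mapsto\big(\theta([x,\xi]),\theta(*[x,\xi])\big)$ is injective on $V_3$. Now $\theta\circ\Phi_\lambda$ is a linear form on the eight-dimensional space $\Lambda_5$, and it vanishes on the three-dimensional subspace \eqref{3-3}. Suppose that it is zero. Then $\Phi_\lambda$ vanishes on $V_4$, by the injectivity just noted. It then vanishes on $\Lambda_5$ by \eqref{3-2}, and on $U_4$ because $U_3\to\Lambda_4$ is injective. So $\lambda=0$, and \eqref{3-4} follows.

\step5 It remains to show that $\cL$ generates $K$. Let $N$ be the Klein subgroup of the group $A_4$ fixing the index $5$. Introduce coordinates on $V$ by
\[
a_{12},a_{34}=d_1\mp b_1,\qquad a_{13},a_{24}=d_2\mp b_2,\qquad a_{14},a_{23}=d_3\mp b_3,
\]
where $d_1+d_2+d_3=0$. Then $P^N$ is generated by the $d_i$, the $b_i^2$ and $b_1b_2b_3$. The group $S_4$ permutes the pairs $(d_i,b_i^2)$ and fixes $b_1b_2b_3$. We have
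\begin{equation}\label{3-5}
f_2=2\sum d_i^2+6\sum b_i^2,\qquad f^+=2\sum d_i^3+6\sum d_ib_i^2+24\,b_1b_2b_3 .
\end{equation}

Let $Q$ be the graded $A_4$-stable algebra generated by the $d_i$ and the $b_i^2-b_j^2$. It contains $\sum d_ib_i^2$. The odd invariant $f^-$ is a linear combination of
\[
(d_2-d_3)b_1^2+(d_3-d_1)b_2^2+(d_1-d_2)b_3^2\quad\text{and}\quad(d_1-d_2)(d_2-d_3)(d_3-d_1).
\]
The first of these occurs, since $V$ is irreducible and so $f^-$ cannot depend on the $d_i$ alone. Hence we may write
\[
Q=\C[y_1,y_2,z_1,z_2],\qquad f^-=y_1z_2-y_2z_1,
\]
where $y_1,y_2$ span the same space as the $d_i$, and $\deg z_i=2$. Let $\cE$ be a graded $A_4$-stable complement of $\C f^-$ in $Q_{\le3}$. Its dimension is $1+2+5+7=15$. Fix a homogeneous basis $\{e\}$ of $\cE$ containing $1$.

Since $W^N=W'^N=0$, Step 3 shows that $\C(V)^N$ has a $K$-basis consisting of $1$ and of $N$-invariant coordinates of the basic covariants into $U$ and $V$. These have degree at most $3$. By \eqref{3-5}, they are combinations of the $e$ with polynomial invariants as coefficients. As $[\C(V)^N:K]=15$, the $e$ also form a $K$-basis of $\C(V)^N$. Moreover, when an element of $P^N$ of degree $4$ is expanded in this basis, the coefficients of the cubic $e$ belong to $\cL$.

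Let $\cO\subset K$ be the $\C$-algebra generated by the entries of the matrices of multiplication by $y_1$ and $y_2$ in the basis $\{e\}$. Apart from constants, it is generated by $f^-$ and by the coefficients of the $y_im$ with $m\in Q_3$. So $\cO$ is a positively graded algebra, and $\cO_1\subset\cL$.

\step6 We prove that $\cO$ is generated by $\cO_1$. Let $w\ge2$, and let $\lambda$ be a linear form on $\cO_w$ which vanishes on products of elements of positive degree. We must show that $\lambda=0$.

For $p\in y_1Q_3+y_2Q_3$, write $p=\sum c_ee$ and put
\[
\phi(p)=\sum_{\deg e=4-w}\lambda(c_e)\,e\ \in Q_{4-w}.
\]
The map $\phi$ is $A_4$-equivariant. For $m\in Q_3$, expand both sides of $y_2(y_1m)=y_1(y_2m)$ and apply $\lambda$ to the coefficients of degree $w$. Products of elements of positive degree drop out, and we get
\[
y_2\,\phi(y_1m)\equiv y_1\,\phi(y_2m)\pmod{y_1z_2-y_2z_1}.
\]
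Hence $\phi(y_im)=\psi(m)y_i+c(m)z_i$ for $i=1,2$, with $\psi(m)\in Q_{3-w}$ and $c(m)\in\C$. For $n\in Q_2$, computing $\phi(y_1y_2n)$ in two ways gives
\[
\psi(y_2n)y_1+c(y_2n)z_1=\psi(y_1n)y_2+c(y_1n)z_2 .
\]
So $c(y_in)=0$ and $\psi(y_in)=\chi(n)y_i$, with $\chi(n)\in Q_{2-w}$. Since $Q_3=y_1Q_2+y_2Q_2$, the map $\phi$ is determined by $\phi(y_iy_jn)=\chi(n)y_iy_j$.

If $w>2$, then $\chi=0$. If $w=2$, then $\chi$ is an $A_4$-invariant linear form on $Q_2$. For $\ell\in Q_1$ we have $\chi(y_2\ell)y_1=\psi(y_1y_2\ell)=\chi(y_1\ell)y_2$, so $\chi$ vanishes on $Q_1^2$. As $Q_2/Q_1^2$ has no $A_4$-invariants, $\chi=0$ again.

Thus $\phi=0$. When $w=3$, this includes $\lambda(f^-)y_1=\phi(y_1f^-)=0$. So $\lambda$ vanishes on all the generators of degree $w$, and $\lambda=0$.

\step7 Let $K_0$ be the fraction field of $\cO$. The subgroup of $A_5$ fixing $y_1$ and $y_2$ is $N$, so $K[y_1,y_2]=\C(V)^N$ has dimension $15$ over $K$. Hence the subspace $K_0[y_1,y_2]$ of $K_0\cE$ has dimension at least $15$ over $K_0$, and equals $K_0\cE$. It is therefore a field of degree $15$ over $K_0$ which contains $Q$.

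The traces from $\C(V)^N$ to $K$ of $\sum d_i^2$ and of $d_1d_2d_3$ lie in $\cO$. The first is a positive multiple of $f_2$. The second is a non-zero multiple of $\sum_i\eta_i^{(3)}$, which is an even cubic invariant with value $-360$ at $x_1$. So $f_2,f^+\in K_0$. By \eqref{3-5}, we get $K_0\cE=\C(V)^N$. Comparing degrees gives $K_0=K$.

By Step 6 we have $K=\C(\cL)$, and so $\dim\cL=5$ by \eqref{3-4}. Any basis $l_1,\ldots,l_5$ of $\cL$ contained in $\Q(V)$ generates $\Q(V)^{A_5}$. \qed

\section{The rationality of the groups of degree four}

In this section $(V,q)$ is a non-degenerate quadratic space of dimension $4$ over $k$.

\begin{theorem}\label{t4.1}
If a finite group $G\subset O(V)$ is not exceptional over $k$, then $V/G$ is rational.
\end{theorem}

\step1 By Lemma \ref{l2.7} we may assume that $V$ is irreducible. We may also assume that $-1\in G$. Indeed, adjoining $-1$ does not change the action on $\PP(V)$, and $G\times C_2$ is exceptional only if $G$ is.

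Over $\bar k$ we have $SO(V)/\{\pm1\}=PGL_2\times PGL_2$. Let $\bar G$ be the image of $G^+=G\cap SO(V)$ in this product. Let $L$, $R$ be its two projections, and $L_0$, $R_0$ its intersections with the two factors. Then $L/L_0\simeq R/R_0$. Each of $L$ and $R$ is cyclic, dihedral or polyhedral.

Elements of $G\setminus G^+$ exchange the two factors, so $L\simeq R$ if $G\ne G^+$. If $\mathrm{Gal}(\bar k/k)$ exchanges the factors, then $L_0=R_0=1$ and $L\simeq R$, because the Galois group fixes every element of $G$.

If neither happens, we say that we are in the \emph{quaternion case}. The discriminant of $q$ is then a square, so $q$ is a multiple of the norm form of a quaternion algebra $D$. Put $H=PGL_1(D)$. Then $\bar G\subset H(k)\times H(k)$ acts on $H\sim\PP(V)$ by $h\mapsto lhr^{-1}$, and
\[
V/G\sim H/\bar G\times\A^1 .
\]
A pair $(l,r)\in H(k)\times H(k)$ lifts to $SO(V)(k)$ if and only if $l$ and $r$ have the same reduced norm modulo squares. This norm class is trivial for elements of odd order, and is the class of $2$ for elements of order $4$.

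\step2 Suppose that $G$ is a $2$-group. Its only central involution is $-1$.

If $G$ has a normal Klein subgroup $N$, then $N=\{\pm1,\pm z\}$. The eigenspaces $V_1$, $V_2$ of $z$ are orthogonal planes, which $G$ exchanges. The only orthogonal scalars on $V_i$ are $\pm1$, so $G/N$ acts faithfully on $\PP(V_1)\times\PP(V_2)$. Now $V/N$ is equivariantly birational to the vector bundle $\cO(-2,0)\oplus\cO(0,-2)$ over this surface. Theorems \ref{t2.1} and \ref{t2.2} show that $V/G$ is rational.

Otherwise $G$ is cyclic, generalized quaternion, semidihedral, or dihedral of order at least $16$ \cite[Theorem 5.4.10]{Go}. Let $g$ generate $G$ in the first case, and a cyclic subgroup of index $2$ in the others. Let $2^r$ be the order of $g$. All its eigenvalues are primitive $2^r$-th roots of unity, and they are permuted by inversion. Let $\zeta$ be one of them.

If $G$ is cyclic, irreducibility shows that $\mathrm{Gal}(k(\zeta)/k)\subset(\Z/2^r)^\times$ has order $4$ and contains $-1$. Since $-1$ is not a square in $(\Z/2^r)^\times$, this Galois group is not cyclic. So $G$ is exceptional, which is excluded.

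In the other cases $V_{\bar k}$ is a sum of two faithful two-dimensional representations. For a generalized quaternion group these are symplectic, hence isomorphic because $V$ is orthogonal. So $g$ has the eigenvalues $\zeta^{\pm1}$, each twice. For a semidihedral group the eigenvalues are permuted by $\zeta\mapsto-\zeta^{-1}$, so they are $\pm\zeta^{\pm1}$. For a dihedral group the two summands are conjugate and distinct, by irreducibility. The only involution of $\Q(\zeta+\zeta^{-1})$ changes the sign of $\zeta+\zeta^{-1}$, so the eigenvalues are again $\pm\zeta^{\pm1}$.

Put $\theta=g$ for a generalized quaternion group and $\theta=g^2$ otherwise. Then $\theta^2-a\theta+1=0$ for some $a\in k$, and $\theta$ has order $2m$ with $m$ even. The algebra $F=k[\theta]$ equals $k[i]$, where $i=\theta^{m/2}$. Denote its involution by a bar. Comparing characters, we may take $V=F\oplus F$, with $\theta$ acting as a scalar. The group $G$ is generated by $\theta$ and
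\[
j:(u,w)\mapsto(-\bar w,\bar u)
\]
in the generalized quaternion case. In the other cases it is generated by
\[
g:(u,w)\mapsto(\theta w,u),\qquad \tau_\epsilon:(u,w)\mapsto(\bar u,\epsilon\theta^{-1}\bar w),
\]
with $\epsilon=1$ for a dihedral and $\epsilon=-1$ for a semidihedral group.

The $F$-valued functions $w/u$ and $u/\bar u$ are birational coordinates on $\PP(V)$. So $w/u$ and $(uw/\bar u\bar w)^{m/2}$ are birational coordinates on $\PP(V)/\langle\theta\rangle$. Define
\[
x_1=\frac{u\bar u-w\bar w}{u\bar u+w\bar w},\quad
(1+\theta^{-1})(x_2+ix_3)=\frac{2\bar uw}{u\bar u+w\bar w},\quad
y_1+iy_2=\Big(\frac{uw}{\bar u\bar w}\Big)^{m/2}.
\]
Then $\PP(V)/\langle\theta\rangle$ is birational to the threefold
\[
x_1^2+c(x_2^2+x_3^2)=1,\qquad y_1^2+y_2^2=1,\qquad\text{where } c=2+a\ne0.
\]
The generators multiply $(x_1,x_2,x_3,y_1,y_2)$ by the following signs:
\begin{align*}
j&:(-,-,-,+,-),& g&:(-,+,-,-,-),\\
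\tau_1&:(+,+,-,-,+),& \tau_{-1}&:(+,-,+,-,+).
\end{align*}
The fixed field of $j$ is generated by $x_2/x_1$, $x_3/x_1$ and $x_1y_2/(1+y_1)$. Put $p=y_2^2$. The fixed field of $\langle g,\tau_1\rangle$ is generated by $p$, $X_1=x_1/y_2$, $X_2=x_2$ and $X_3=x_3/y_1$, with the relation
\[
pX_1^2+cX_2^2+c(1-p)X_3^2=1 .
\]
The fixed field of $\langle g,\tau_{-1}\rangle$ is generated by $p$, $X_1=x_1y_2$, $X_2=x_2y_2/y_1$ and $X_3=x_3y_2$, with the relation
\[
X_1^2+c(1-p)X_2^2+cX_3^2=p .
\]
Both relations are linear in $p$. This proves the theorem for all $2$-groups.

\step3 Suppose that neither $L$ nor $R$ is polyhedral, and that $G$ is not a $2$-group. Then $G$ normalizes a maximal $k$-torus $T$ of $SO(V)$. Indeed, if $L\simeq R$, we take in each factor the centralizer of the elements of odd order. If $L\not\simeq R$, we are in the quaternion case, and each of $L$ and $R$ normalizes a maximal $k$-torus of $H$.

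The group $G/(G\cap T)$ embeds in the dihedral group of order $8$ permuting the weights $\pm e_1,\pm e_2$ of $V$. So if $A$ is the odd part of $G\cap T$, then $G/A$ is a $2$-group. Let $\Delta$ be the group of automorphisms of the character lattice $\Z^2$ of $T$ generated by $G$ and $\mathrm{Gal}(\bar k/k)$. It is transitive on the four weights, since $V$ is irreducible. The characters trivial on $A$ form a $\Delta$-stable sublattice $M$ of odd index.

We claim that $M=(1+2\beta)\Z^2$ for some endomorphism $\beta$ commuting with $\Delta$. If $\Delta$ is cyclic of order $4$, then $M$ is an ideal of odd norm in $\Z[\sqrt{-1}]$, and has a generator congruent to $1$ modulo $2$. If $\Delta$ has order $8$, this ideal is stable under conjugation, so it is generated by an odd integer. In the remaining case $\Delta=\{\pm1,\pm s\}$, where $s$ exchanges $e_1$ and $e_2$. Then $M$ is an ideal of odd index in $\Z[s]$. Since $\Z[s][\frac12]\simeq\Z[\frac12]\times\Z[\frac12]$, it has a generator $\frac{a+b}2+\frac{a-b}2s$ with $a\equiv b\equiv1\pmod4$. This proves the claim.

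Regard $\beta$ as a $G$-equivariant $k$-endomorphism of $T$. The centralizer $E$ of $T$ in $\mathrm{End}(V)$ is an \'etale algebra of degree $4$, and $T=\{t\in E:t\bar t=1\}$, where the bar is the adjoint. Identify $V$ with $E$ as an $E$-module. Then $g\in G$ acts by $v\mapsto c_g\cdot gvg^{-1}$ for some $c_g\in E^\times$. The endomorphism
\[
\Psi(v)=v\cdot\beta(v/\bar v)
\]
of the torus $E^\times$ preserves $v\bar v$, and restricts to $1+2\beta$ on $T$. So it is an isogeny with kernel $A$, and it identifies $V/A$ birationally with $V$. It carries the action of $g$ to that of $\beta(c_g/\bar c_g)\,g\in O(V)$.

Hence $V/G\sim V/G'$ for a $2$-group $G'\subset O(V)$ isomorphic to $G/A$. This group is not exceptional, so Step 2 and Lemma \ref{l2.7} apply to it.

\step4 We next treat some direct products $\bar G=L\times R$ in the quaternion case. Let $\mathfrak h$ be the space of pure quaternions in $D$.

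Suppose first that $R=S_4$, and that $L=1$ or $A_5$. Let $Z$ be the five-dimensional space of traceless self-adjoint operators on $\mathfrak h$. Let $Z_0\subset Z$ be the plane fixed by the normal Klein subgroup of $R$. A general element of $Z$ has a unique triple of orthogonal eigenlines. The group $H$ is transitive on such triples over $\bar k$, and $R$ is the stabilizer of the triple belonging to $Z_0$. So $H\times^R\PP(Z_0)\to\PP(Z)$ is birational. Since $L$ acts faithfully on $H/R$, Theorem \ref{t2.1} gives
\[
V/G\sim(L\backslash H/R)\times\PP^1\sim\PP(Z)/L .
\]
For $L=A_5$, the space $Z$ is the five-dimensional irreducible representation. So $V/G$ is rational by Theorem \ref{t3.1}.

Suppose next that $L=A_5$, and that $R=1$, $A_4$ or $A_5$. Over $\bar k$ the group $R$ is conjugate to a subgroup of $L$. If $R\ne1$, its centralizer is trivial, so a conjugating element is fixed by the Galois group. Hence we may assume that $R\subset L$. The $13$-dimensional irreducible representation of $H$ is defined over $k$, and so is its unique $L$-fixed point $p$. Thus the birational map of Theorem \ref{t2.5} is defined over $k$, and it is $L$-equivariant. We get $V/G\sim Z/R$ for a four-dimensional representation $Z$ of $A_5$ over $k$. Either $Z$ is reducible or it is the standard representation, and Lemma \ref{l2.7} applies.

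The same arguments apply with $L$ and $R$ exchanged.

\step5 Suppose that both $L$ and $R$ are polyhedral. No proper quotient of a polyhedral group is polyhedral, so $L_0$ and $R_0$ are both trivial or both non-trivial.

If they are trivial, $\bar G$ is the graph of an isomorphism $L\to R$. If this isomorphism were induced by conjugation in $PGL_2(\bar k)$, then $G^+$ would have a unique stable line in $V_{\bar k}$, and $V$ would be reducible. So $L=A_5$, and $G^+=\{\pm1\}\times A_5$ acts by the standard representation. Its normalizer in $O(V_{\bar k})$ is $\{\pm1\}\times S_5$, and Lemma \ref{l2.7}(2) applies.

Suppose that $L_0$ and $R_0$ are non-trivial and that one of $L$, $R$ is $A_5$. Then $\bar G=L\times R$. If $G=G^+$, we are in the quaternion case and Step 4 applies. Otherwise $G^+$ is the rotation subgroup of the Coxeter group of type $H_4$, and $G$ is its normalizer in $O(V_{\bar k})$, namely that Coxeter group itself. Then $k[V]^G$ is a polynomial ring, by Chevalley's theorem.

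In the remaining case $L,R\in\{A_4,S_4\}$, and $L_0$, $R_0$ contain the normal Klein subgroups. So the group $N$ of Theorem \ref{t2.4} is normal in $G$, and $G/N$ embeds in $S_3\wr C_2$. The Gauss map, followed by the projection from the node $[q^2]$, is a $G$-equivariant birational map
\[
\PP(V)/N\dashrightarrow\PP(V'),\qquad V'=I/kq^2,
\]
defined over $k$. Hence $V/G\sim V'/G$. The action on $I$ extends over $\bar k$ to $S_3\wr C_2$. All representations of this group are defined over $\Q$, and it has no element of order $8$. So Lemma \ref{l2.7}(2) applies.

\step6 Finally, suppose that $L$ is polyhedral and $R$ is not. We are in the quaternion case, and $R$ lies in the normalizer $N(T)$ of a one-dimensional $k$-torus $T\subset H$. The surface $S=H/T$ is an affine quadric in $\mathfrak h$ with a rational point. The group $L\times N(T)/T$ acts faithfully on it, the second factor by $v\mapsto-v$. We use twice the fact that every torsor under a one-dimensional torus has order at most $2$.

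We first reduce to the case where $R$ is a $2$-group. The generic fibre of $H/\bar G\to S/\bar G$ is a torsor under a one-dimensional torus. So it is isomorphic to its quotient by any subgroup of odd order of that torus. Consequently
\begin{equation}\label{4-1}
H/\bar G\sim H/\big(\bar G\cdot(1\times T[a])\big)\qquad\text{for odd }a,
\end{equation}
where $T[a]$ is the $a$-torsion subgroup scheme. Write $R=R'\rtimes R_2$, where $R'\subset T$ has odd order $a$ and $R_2$ is a $2$-group. Let $r\mapsto r_2$ be the projection to $R_2$, and put $\bar G'=\{(l,r_2):(l,r)\in\bar G\}$. The right-hand side of \eqref{4-1} is the same for $\bar G$ and $\bar G'$. Moreover $\bar G'$ lifts to $SO(V)(k)$, since $r$ and $r_2$ have the same norm class. So we may assume that $R$ is a $2$-group. Then either $R=R_0$, or $[R:R_0]=2$ and $L=S_4$.

Let $\Gamma=\{(l,r)\in S_4\times S_4:\mathrm{sgn}\,l=\mathrm{sgn}\,r\}$. Its preimage in $SO_4$ preserves the lattice of Hurwitz quaternions. So Lemma \ref{l2.7}(2) applies whenever $\bar G$ is conjugate over $\bar k$ to a subgroup of $\Gamma$.

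Suppose that $R_0=1$. Then $(L,R)$ is $(A_4,1)$, $(S_4,C_2)$, $(S_4,1)$ or $(A_5,1)$. In the first two cases $\bar G$ is conjugate into $\Gamma$. The last two were treated in Step 4.

\step7 It remains to consider $R_0\ne1$. Then $R_0$ contains a central involution of $R$, and we choose for $T$ the torus containing it. Write $N(T)=T\rtimes\langle j\rangle$ with $j\in H(k)$. If $R\not\subset T$ we take $j\in R$, and we take $j\in R_0$ if possible.

The $T$-torsor $H\to S$ descends to a torsor under a one-dimensional torus over the field $k(S)^{L\times\langle j\rangle}$. Its quotient by the $2$-torsion subgroup is a trivial torsor. So $H/T[2]\to S$ has a rational section which is equivariant under $L\times\langle j\rangle$. This gives an $L\times N(T)$-equivariant birational map
\begin{equation}\label{4-2}
H/T[2]\sim S\times C,\qquad C=T/T[2].
\end{equation}
Here $L$ acts trivially on $C$, the torus $T$ acts by translations, and $j$ acts by inversion.

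Suppose that $R\cap T\subset R_0$. Then $\bar G/(R\cap T)$ acts faithfully on $S$, and it fixes the identity of the curve $T/(R\cap T)$. So $H/\bar G\sim S/\bar G\times\PP^1$, which is rational by Theorem \ref{t2.2}.

Otherwise $L=S_4$, the group $R_0\cap T$ has even order $m$, and $R\cap T$ has order $2m$. If $R\not\subset T$, then $j\in R_0$. Define an endomorphism $\pi$ of $N(T)$ by $\pi(t)=t^{m/2}$ for $t\in T$ and $\pi(j)=j$. Put $\bar G'=\{(l,\pi(r)):(l,r)\in\bar G\}$. The $(m/2)$-th power map of $C$ is the quotient by $R_0\cap T$. So \eqref{4-2} gives $H/\bar G\sim H/\bar G'$.

The group $\bar G'$ is generated by $A_4\times1$, by a pair of elements of order $4$, and by $(1,j)$ if $R\not\subset T$. Each generator satisfies the norm condition, so $\bar G'$ lifts to $SO(V)(k)$. It is conjugate over $\bar k$ to a subgroup of $\Gamma$, with $j$ corresponding to a double transposition. This completes the proof of Theorem \ref{t4.1}. \qed

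\section{The rationality of the groups of degree five}

In this section we prove Theorems \ref{t1.3} and \ref{t1.4}. Let $V=k^n$ with $n\le5$, and let $G\subset GL(V)$ be a finite orthogonal group.

\step1 Suppose that $G$ has a cyclic quotient of order $2^r$ with $k(\zeta_{2^r})/k$ non-cyclic. Choose $g\in G$ of order $2^s$ mapping to a generator. The non-cyclic group $\mathrm{Gal}(k(\zeta_{2^r})/k)\subset(\Z/2^r)^\times$ contains $1+2^{r-1}$, and $r\ge3$. If $s>r$, every lift of this element to $(\Z/2^s)^\times$ has order at least $4$. Then $[k(\zeta_{2^s}):k]\ge8$, which is impossible because $g$ has an eigenvalue of order $2^s$ and $n\le5$. So $s=r$ and the quotient splits. By Theorem \ref{t2.3}, $k(V)^G$ is not retract rational.

From now on $G$ is not exceptional. By Lemma \ref{l2.7} and Theorem \ref{t4.1} we may assume that $n=5$. A minimal non-degenerate $G$-stable subspace is either irreducible or the sum of a representation and its dual. So $V$ has an irreducible orthogonal summand of dimension $1$, $3$ or $5$. This summand is absolutely irreducible. Otherwise it would split over $\bar k$ into an odd number of one-dimensional characters, permuted by inversion. One of them would take values in $\{\pm1\}$, and so would be defined over $k$.

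\step2 Suppose that $V=V_4\perp V_1$ with $\dim V_1=1$. Then $V/G\sim V_4/G\times\A^1$ by Theorem \ref{t2.1}. The image of $G$ in $O(V_4)$ is not exceptional, so Theorem \ref{t4.1} applies.

\step3 Suppose that $V=V_3\perp V_2$ with $V_3$ irreducible of dimension $3$. By \eqref{2-1} it suffices to show that $(\PP(V_3)\times\PP(V_2))/G$ is rational. The group acts through a subgroup of $L\times R$, where $L\subset SO(V_3)$ is polyhedral and $R\subset PGL(V_2)$ is cyclic or dihedral. If $L=A_5$, this subgroup is the whole product, and we conclude by Theorem \ref{t2.2} and L\"uroth's theorem.

Otherwise the subgroup contains $N\times1$, where $N$ is the normal Klein subgroup of $L$. Write $v=v_1+v_2+v_3$ according to the eigenlines of $N$ in $V_3$. The functions $p_i=q(v_i)/q(v)$ identify $\PP(V_3)/N$ birationally with the plane $p_1+p_2+p_3=1$, and $L/N$ permutes them. With its barycentre as origin, this plane is a two-dimensional representation $V_2'$. Hence
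\[
(\PP(V_3)\times\PP(V_2))/G\sim(\PP(V_2')\times\PP(V_2))/G\times\A^1,
\]
which is rational by Theorem \ref{t2.2}.

\step4 Suppose that $V$ is absolutely irreducible. After twisting by the determinant we may assume that $G\subset SO(V)$. An absolutely irreducible orthogonal representation is realizable over $\R$, so Theorem \ref{t2.6} applies. All the representations occurring there are defined over $\Q$, and we may assume that $k=\Q$.

For $A_5$ and $S_5$ we use Theorem \ref{t3.1}. Up to automorphisms and twists by the sign, the only five-dimensional irreducible representation of $A_6$ or $S_6$ is the standard one. For $S_6$ its invariants form a polynomial ring, and for $A_6$ we use Theorem A1.

Finally, let $G$ consist of signed permutation matrices. Its image $\Gamma$ in $S_5$ is transitive, so it contains a $5$-cycle. A $5$-cycle acts irreducibly on the group $C_2^4$ of even sign changes. So $G$ either meets this group trivially or contains it. In the first case $G$ is a subgroup of $S_5$ with an irreducible representation of degree $5$, hence is $A_5$ or $S_5$. In the second case, squaring the coordinates gives $\PP(V)/G\simeq\PP(V')/\Gamma$, where $V'$ is the permutation representation of $\Gamma$. Since $V'$ is the sum of the trivial and the standard representation, $V/G$ is rational by Theorems \ref{t2.1} and \ref{t1.1}. This proves Theorem \ref{t1.3}.

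\step5 Over $\Q$ a group is exceptional if and only if it has the quotient $C_8$. Steps 3 and 4 do not use the hypothesis on $G$. So for $G\subset GL_5(\Q)$, the quotient $V/G$ is non-rational exactly when $V=V_4\oplus V_1$ and the image $G_1$ of $G$ in $GL(V_4)$ is one of the two exceptions in Theorem \ref{t1.1}. Each such $G_1$ has exactly one subgroup of index $2$. So $G$ is $G_1\times1$, or the graph of the non-trivial character $G_1\to\{\pm1\}$, or $G_1\times\{\pm1\}$. These three groups are distinguished by their orders and their fixed vectors. This proves Theorem \ref{t1.4}. \qed

\section{A non-rational fixed field in degree six}

We prove Theorem \ref{t1.5}. The groups of order $64$ with non-trivial Bogomolov multiplier were determined in \cite{CHKK}. The point here is that one of them has a faithful rational representation of degree $6$. We check the obstruction directly, using the class that underlies Wang's counterexample to Grunwald's theorem.

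Let $D\subset GL_2(\Q)$ be the symmetry group of a square. Fix an isomorphism of $D$ modulo its centre with $(\Z/8)^\times=\mathrm{Gal}(\Q(\zeta_8)/\Q)$. Let $C=\langle\zeta_8\rangle$ and $G=C\rtimes D$. This group acts faithfully on $\Q(\zeta_8)\oplus\Q^2$, with $C$ acting by multiplication on the first summand and trivially on the second. We have $|G|=64$ and $G/[G,G]\simeq C_2^3$.

Identify $\hat C=\mathrm{Hom}(C,\Q/\Z)$ with $\Z/8$, on which $(\Z/8)^\times$ acts by multiplication. Define a $1$-cocycle $c:(\Z/8)^\times\to\hat C$ by
\[
c(1)=c(7)=0,\qquad c(3)=c(5)=4 .
\]
Coboundaries have the form $u\mapsto(u-1)m$. The restrictions of $c$ to $\langle3\rangle$, $\langle5\rangle$ and $\langle7\rangle$ are coboundaries, with $m=2$, $1$ and $0$ respectively. But $c$ itself is not, since $2m=4$ forces $6m=4$. Inflation is injective on $H^1$, so $c$ gives a non-zero class in $H^1(D,\hat C)$.

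For every subgroup $B\subset D$, the Hochschild--Serre spectral sequence of the split extension $C\rtimes B$ gives an injection
\[
H^1(B,\hat C)\longrightarrow H^2(C\rtimes B,\Q/\Z),
\]
compatible with restriction. So we obtain a non-zero class $\gamma\in H^2(G,\Q/\Z)$. If $B$ is abelian, its image in $(\Z/8)^\times$ is cyclic, and so $\gamma$ vanishes on $C\rtimes B$. Every abelian subgroup of $G$ lies in such a group $C\rtimes B$.

By Bogomolov's theorem \cite{Bo}, the classes in $H^2(G,\Q/\Z)$ vanishing on all abelian subgroups form the unramified Brauer group of $\bar k(x_1,\ldots,x_6)^G$. This group is therefore non-zero. It vanishes for retract rational fields, and retract rationality is preserved by extension of the ground field. This proves Theorem \ref{t1.5}. Adding trivial summands gives examples for all $n\ge6$, and Theorem \ref{t1.6} follows. \qed

\section*{Appendix}

The following statement can be deduced from the generators constructed by Scavia, Tschinkel and Zhang \cite{STZ}. The use of the Calogero--Moser matrix for this problem is due to them. We give a short variant of their argument, adapted to the standard representation.

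\medskip\noindent
{\bf Theorem A1.} {\it Let $V=\{x\in\Q^6:\sum x_i=0\}$. Then $V/A_6$ is rational over $\Q$.}

\begin{proof}
Let $X=\mathrm{diag}(x_1,\ldots,x_6)$. Let $Y$ be the skew matrix with $Y_{ij}=1/(x_i-x_j)$ for $i\ne j$, and let $e=(1,\ldots,1)^t$. Then
\[
XY-YX=ee^t-1 .
\]
We claim that the five $A_6$-invariants $\mathrm{tr}\,Y^2$, $\mathrm{tr}\,Y^4$, $\mathrm{Pf}\,Y$, $\mathrm{tr}\,XY^2$ and $\mathrm{tr}\,XY^4$ generate the fixed field. In characteristic zero it suffices to show that they separate general orbits over $\C$.

For general $x$ the matrix $Y$ has six distinct eigenvalues. To see this, take three pairs of points with gaps $1$, $2$, $3$, and move the pairs far apart. Suppose that $x'$, with matrices $X'$ and $Y'$, gives the same five values as $x$. Then $Y$ and $Y'$ have the same characteristic polynomial and the same Pfaffian. So $Y'=gYg^{-1}$ for some $g\in SO_6(\C)$.

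Choose an eigenbasis $v_{\pm1},v_{\pm2},v_{\pm3}$ of $Y$ with $v_j\cdot v_{-j}=1$ and all other products zero. In this basis a commutator with $Y$ has zero diagonal. So the coordinates $t_{\pm j}$ of $e$ satisfy $t_jt_{-j}=1$, and the same holds for $g^{-1}e$. After multiplying $g$ by an element of the torus centralizing $Y$, we may assume that $ge=e$.

Now $g^{-1}X'g-X$ is symmetric and commutes with $Y$, so it lies in the span of $1$, $Y^2$, $Y^4$. It is also orthogonal to this span under the trace form, which is non-degenerate there. Hence $X'=gXg^{-1}$, and $g$ is a monomial matrix. Since $ge=e$ and $\det g=1$, it is an even permutation matrix.
\end{proof}

\end{document}
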